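\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\smparagraph}[1]{\medskip\noindent\textbf{#1}}
\newtcolorbox{graybox}{colback=black!6,colframe=black,boxrule=1pt,arc=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\title{Stochastic Matching under Bounded Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

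\begin{abstract}
In the \emph{stochastic matching} problem, each edge $e$ of a known graph $G$ is realized with probability $p_e\ge p$. Before seeing the realization, we must choose a low-degree subgraph $H$ whose realized edges contain a near-optimal matching of the realized graph.

For fixed $\epsilon>0$, [ABGR STOC'25] obtained a $(1-\epsilon)$-approximation with degree $\poly(1/p)$, and [B '26, DGY '26] reduced the degree to $O(1/p)$. These results assume that all edges are realized mutually independently. Under limited independence, the known guarantee is a $(2/3-\epsilon)$-approximation for $\Theta(1/p)$-wise independent edges [AB SOSA'19].

We show that $\widetilde O(1/\epsilon^4)$-wise independence suffices for a $(1-\epsilon)$-approximation with degree $\poly(1/\epsilon)/p$, in general graphs with arbitrary weights. In bipartite graphs, $\widetilde O(1/\epsilon^{3/2})$-wise independence suffices. These amounts do not depend on $p$ or on the size of $G$, and one subgraph works for all such distributions. We also show that $\Omega(1/\epsilon)$-wise independence is necessary in general graphs.

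The main step is to prove that bounded independence determines the expected weight of a maximum matching up to a factor $1\pm\epsilon$, in every graph and for all marginals. Consequently, every degree bound for the independent model also holds under bounded independence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Stochastic matching asks for a sparse subgraph that preserves the maximum matching under random edge failures. A decade of work has concentrated on how sparse this subgraph can be when the failures are independent. This paper is about how much independence is needed.

\smparagraph{Problem Definition:}
The input is a simple graph $G=(V,E)$ with weights $w_e\ge0$ and probabilities $p_e\in[p,1]$, where $p>0$. A \emph{realization} is a random set $X\subseteq E$ with $\Pr[e\in X]=p_e$. It is \emph{$k$-wise independent} if any $k$ or fewer of the events $e\in X$ are mutually independent. Let $\mu_w(F)$ be the maximum weight of a matching in $F\subseteq E$. Without seeing $X$, we choose $H\subseteq E$ of small maximum degree. Its \emph{approximation ratio} is
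\[
\E[\mu_w(H\cap X)]\,/\,\E[\mu_w(X)].
\]
Throughout, $Y$ denotes the fully independent realization, so the standard model is $X=Y$.

\smparagraph{Motivation:}
In kidney exchange, $H$ is the set of compatibility tests to be performed \cite{Blum}. As Assadi and Bernstein \cite{AB} point out, it is important in this application to allow correlated outcomes. Mutual independence fixes the entire joint law of the tests. In contrast, $k$-wise independence constrains only small groups of tests, and is consistent with a hidden variable that affects the whole graph.

\smparagraph{Prior Work:}
Blum et al.\ \cite{Blum} introduced the problem and obtained ratio $1/2-\epsilon$. Subsequent work \cite{AKL,BFHR,AB} reached $2/3-\epsilon$, where Ruzsa--Szemer\'edi graphs present a barrier \cite{AKL}. Behnezhad, Derakhshan, and Hajiaghayi \cite{BDH} passed it, obtaining ratio $1-\epsilon$ with degree quasi-polynomial in $1/p$. Azarmehr, Behnezhad, Ghafari, and Rubinfeld \cite{ABGR} reduced the degree to $(1/p)^{\exp((1/\epsilon)\ln(1/\epsilon))}$. Recently, Behnezhad \cite{B} obtained degree $O(\epsilon^{-2}p^{-1}+\epsilon^{-3})$ for unweighted graphs with $p_e=p$. Derakhshan, Ghasemi, and Yu \cite{DGY} obtained degree $O_\epsilon(1/p)$ for arbitrary weights and probabilities. Degree $\Omega(1/(\epsilon p))$ is necessary \cite{BBD}.

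All of these $(1-\epsilon)$-approximations assume mutual independence. They use it to argue that different vertices are left unmatched almost independently. The closest result under limited independence is that of Assadi and Bernstein \cite{AB}, whose $(2/3-\epsilon)$-approximation remains valid for $\Theta(1/p)$-wise independent edges when $\epsilon$ is fixed. This leaves the following question.
\begin{center}
\emph{Does a $(1-\epsilon)$-approximation with bounded degree need more than bounded independence?}
\end{center}
We show that it does not.

\begin{graybox}
\begin{result}[formalized as Theorem~\ref{thm:main}]\label{res:main}
For every $\epsilon>0$ there is $k=\widetilde O(\epsilon^{-4})$ with the following property. Every weighted graph has a subgraph $H$ of maximum degree $\poly(1/\epsilon)/p$ such that
\[
\E[\mu_w(H\cap X)]\ge(1-\epsilon)\E[\mu_w(X)]
\]
for every $k$-wise independent realization $X$. For bipartite graphs, $k=\widetilde O(\epsilon^{-3/2})$ suffices.
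\end{result}
\end{graybox}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Ratio}&\textbf{Degree}&\textbf{Weights}&\textbf{Independence}\\\hline
\cite{AB}&$2/3-\epsilon$&$\poly(1/p)$&No&$\Theta_\epsilon(1/p)$-wise\\\hline
\cite{BDH}&$1-\epsilon$&$(1/p)^{\poly\log(1/p)}$&No&Full\\\hline
\cite{ABGR}&$1-\epsilon$&$(1/p)^{O_\epsilon(1)}$&No&Full\\\hline
\cite{B}&$1-\epsilon$&$O(\epsilon^{-2}p^{-1}+\epsilon^{-3})$&No&Full\\\hline
\cite{DGY}&$1-\epsilon$&$O_\epsilon(1/p)$&Yes&Full\\\hline\hline
\textbf{Corollary~\ref{cor:blackbox}} with \cite{B}&$1-\epsilon$&$O(\epsilon^{-2}p^{-1}+\epsilon^{-3})$&No&$\widetilde O(\epsilon^{-4})$-wise\\\hline
\textbf{Theorem~\ref{thm:main}}&$1-\epsilon$&$\poly(1/\epsilon)/p$&Yes&$\widetilde O(\epsilon^{-4})$-wise\\\hline
\end{tabular}
\caption{Bounds for general graphs. The two rows that use \cite{B} are for $p_e=p$.}
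\end{table}

Result~\ref{res:main} rests on a statement about random subgraphs that does not involve sparsification.

\begin{graybox}
\begin{result}[formalized as Theorem~\ref{thm:fool}]\label{res:fool}
With $k$ as above, every $k$-wise independent realization $X$ of every weighted graph satisfies $\E[\mu_w(X)]=(1\pm\epsilon)\E[\mu_w(Y)]$.
\end{result}
\end{graybox}

Applying Result~\ref{res:fool} to $G$ and to $H$ shows that \emph{any} subgraph keeps its approximation ratio, up to $2\epsilon$, when $Y$ is replaced by $X$. So whatever the optimal degree is in the independent model, the weaker hypothesis costs only a constant factor in $\epsilon$. In particular, the polynomial-time sampling algorithm of \cite{BFHR}, analyzed in \cite{BDH,ABGR,B,DGY}, works unchanged.

Finally, the amount of independence must be polynomial in $1/\epsilon$.

\begin{graybox}
\begin{result}[formalized as Theorem~\ref{thm:lower}]
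If $\epsilon<1/(16k+24)$, then a $(1-\epsilon)$-approximation under $k$-wise independence can require degree $n^{\Omega(1/\log\log n)}$ on unweighted $n$-vertex graphs with $p=1/2$.
\end{result}
\end{graybox}

Thus the independence needed in general graphs is $(1/\epsilon)^{\Theta(1)}$. We do not determine the exponent, which lies between $1$ and $4$.

\section{Our Techniques}

\subsection{Key Tool: A Low-Degree Operator That Almost Preserves Signs}

Polynomials of degree at most $k$ have the same expectation under $X$ and $Y$. The usual way to exploit this is to sandwich the function of interest between two such polynomials \cite{Bazzi}. We instead replace each variable of the optimal primal and dual solutions of the matching linear program by a polynomial. We use one linear operator $A$ for all variables: apply noise at rate $t$, and discard the high-degree terms.

By linearity, the slack of a constraint after the replacement is $A$ applied to the original slack. So we need to know that if $f\ge0$, then $Af(X)$ is almost nonnegative. This is clear for $Y$, where $Af$ is close to the nonnegative noisy version of $f$. But $X$ may be supported on a tiny set, on which these two functions are unrelated.

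We solve this by approximating the noisy version of $f$ by a \emph{nonnegative} polynomial $R$. Then $(Af-R)^2$ is a low-degree polynomial, so it is small under $X$ as well. To construct $R$, let $T$ be a small step of noise and write
\[
Tf=\bigl(T\sqrt f\bigr)^2+\Bigl(Tf-\bigl(T\sqrt f\bigr)^2\Bigr).
\]
The first term is the square of a smooth function. The second is a variance, so it lies between $0$ and $\|f\|_\infty/4$, and we recurse on it. The resulting degree is polylogarithmic in the inverse of the error. This matters because general graphs have exponentially many relevant odd-set constraints around each vertex.

\subsection{Overview of Our Approximation Analysis}

Suppose first that every vertex has at most $\poly(1/\epsilon)$ realized edges in expectation. Applying $A$ to the optimal primal solution gives an almost feasible primal solution for $X$, and likewise for the dual. We sum the violations over all constraints and obtain Result~\ref{res:fool} for such graphs (Section~\ref{sec:sparse}).

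A dense graph has too many constraints for this summation. We therefore find deterministic vertex prices that cover all edges outside a sparse subgraph and lose little in the dual objective. The same argument gives a sparse subgraph that preserves the optimum (Section~\ref{sec:prices}). This step concerns only $Y$. It builds on the crucial/non-crucial analysis of \cite{BFHR,BDH,ABGR,DGY} and on the covariance argument of \cite{B}. A telescoping sum over weight scales then handles arbitrary weights (Section~\ref{sec:analysis}).

\section{Preserving Nonnegativity via Low-Degree Polynomials}

This section does not involve matchings, and $E$ can be any finite set.

\subsection{Definitions}

We identify subsets of $E$ with their indicator vectors. Let $\Omega\subseteq\{0,1\}^E$ be the support of $Y$. Every realization lies in $\Omega$ almost surely. Functions are defined on $\Omega$, and $\|f\|_q=(\E|f(Y)|^q)^{1/q}$. We write
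\[
a_+=\max(a,0),\qquad a_-=\max(-a,0),\qquad \chi_S(y)=\prod_{e\in S}y_e,\qquad p^S=\prod_{e\in S}p_e.
\]

Every $f$ has an orthogonal decomposition $f=\sum_jf^{=j}$, where $f^{=j}$ is a linear combination of the products $\prod_{e\in U}(y_e-p_e)$ with $|U|=j$. Let $f^{\le d}=\sum_{j\le d}f^{=j}$. We say that $f$ has \emph{degree at most $d$} if $f=f^{\le d}$. If $X$ is $k$-wise independent and $f$ has degree at most $k$, then $\E f(X)=\E f(Y)$.

For $\lambda\in\mathbb C$, the \emph{noise operator} is $T_\lambda f=\sum_j\lambda^jf^{=j}$. For $t\in[0,1]$, the value $T_{1-t}f(y)$ is the expectation of $f$ after each coordinate of $y$ is independently resampled with probability $t$.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Let $\ell\ge1$ be an integer and let $0<\delta\le t\le1/2$. There are integers $D,k=O(\ell+t^{-3/2}\log^{5/2}(1/\delta))$, depending only on $\ell,t,\delta$, such that the operator $Af=(T_{1-t}f)^{\le D}$ has the following properties for every $k$-wise independent realization $X$.
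\begin{enumerate}
\item $A1=1$, $Ay_e\ge(1-t)y_e$, and $\E[Af(X)]=\E[f(Y)]$ for all $f$.
\item If $f\ge0$, then $\E[X_e\cdot Af(X)]\ge(1-t)\E[Y_ef(Y)]$.
\item If $|B\cup S|\le\ell$ and $0\le f\le\chi_S$, then
\[
\E\bigl[\chi_B(X)\,(Af(X))_-\bigr]\le2\cdot3^\ell\,\delta\,p^{B\cup S}.
\]
\end{enumerate}
\end{lemma}

The case $B=S=\emptyset$ of property 3 is the main point. The factor $p^{B\cup S}$ is what will make $k$ independent of $p$.

\subsection{Approximation in $L^4$}

To approximate a square in $L^2$, we approximate its square root in $L^4$. We use the following theorem of Liskevich and Perelmuter, stated for finite spaces.

\begin{fact}[\cite{LP}]\label{fact:lp}
Let $(e^{-s\mathcal L})_{s\ge0}$ be a symmetric Markov semigroup on a finite probability space, and let $1<q<\infty$. Then $e^{-z\mathcal L}$ is a contraction on complex $L^q$ whenever $|\arg z|\le\arccos|1-2/q|$.
\end{fact}

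The operators $T_{e^{-s}}$ form such a semigroup. Hence $T_{e^{-z}}$ is a contraction on $L^4$ for $|\arg z|\le\pi/3$. The next lemma is a dual form of the heat-smoothing estimates that Mendel and Naor \cite{MN} and Eskenazis and Ivanisvili \cite{EI} derive from holomorphic extensions on the uniform cube. We give a proof for arbitrary marginals.

\begin{lemma}\label{lem:l4}
Let $s\in(0,1)$ and $\beta=(s/8)^{3/2}$. For every real function $g$ and integer $d\ge0$, there is a real function $Q$ of degree at most $d$ with
\[
\|T_{1-s}g-Q\|_4\le\beta^{-1}e^{-\beta d}\|g\|_4.
\]
\end{lemma}

\begin{proof}
Using the principal branch, define
\[
\varphi(\zeta)=\zeta\exp\bigl(1-\zeta-7(1-\zeta)^{2/3}\bigr).
\]
This function is holomorphic in the unit disc and continuous on its closure. It has real Taylor coefficients, and $\varphi(0)=0$, $\varphi(1)=1$.

Let $\zeta=e^{i\theta}$ with $0<\theta\le\pi$. Then $\varphi(\zeta)=e^{-z}$ for
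\[
z=7(1-e^{i\theta})^{2/3}+(e^{i\theta}-1-i\theta).
\]
The first term has argument $-(\pi-\theta)/3$ and modulus $7(2\sin(\theta/2))^{2/3}\ge7\theta/\pi$. Since $\sin(\theta/3)\ge\theta/4$, its distance from the complement of the sector $\{|\arg z|\le\pi/3\}$ is at least $7\theta^2/(4\pi)>\theta^2/2$. The second term has modulus at most $\theta^2/2$. Thus $z$ lies in the sector. Negative $\theta$ is symmetric. By Fact~\ref{fact:lp}, $\|T_{\varphi(\zeta)}g\|_4\le\|g\|_4$ on the unit circle.

Expand $T_{\varphi(\zeta)}g=\sum_j\varphi(\zeta)^jg^{=j}$ as a power series $\sum_{n\ge0}\zeta^nh_n$. Each $h_n$ is real, and has degree at most $n$ because $\varphi(0)=0$. Cauchy's formula gives $\|h_n\|_4\le\|g\|_4$. Moreover,
\[
\varphi(1-\beta)\ge(1-\beta)(1-7\beta^{2/3})\ge1-8\beta^{2/3}=1-s,
\]
so $\varphi(\zeta_0)=1-s$ for some $\zeta_0\in[0,1-\beta]$. Take $Q=\sum_{n\le d}\zeta_0^nh_n$. The error is at most $\sum_{n>d}(1-\beta)^n\|g\|_4\le\beta^{-1}e^{-\beta d}\|g\|_4$.
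\end{proof}

\subsection{Approximation by Nonnegative Polynomials}

\begin{lemma}\label{lem:nonneg}
Let $0<\delta\le t\le1/2$. There is $d=O(t^{-3/2}\log^{5/2}(1/\delta))$ such that for every $f:\Omega\to[0,1]$, some $R:\Omega\to[0,\infty)$ of degree at most $d$ satisfies $\|T_{1-t}f-R\|_2\le\delta$.
\end{lemma}

\begin{proof}
Let $N=\lceil\log_2(1/\delta)\rceil$ and define $s$ by $(1-s)^N=1-t$. Then $s\ge t/N$. Write $T=T_{1-s}$, and set
\[
f_0=f,\qquad g_i=T\sqrt{f_i},\qquad f_{i+1}=Tf_i-g_i^2.
\]
The number $f_{i+1}(y)$ is the variance of $\sqrt{f_i}$ at a noisy copy of $y$. A random variable in $[0,b]$ has variance at most $b^2/4$. By induction, $0\le f_i\le4^{-i}$. Unrolling the recursion gives
\[
T_{1-t}f=f_N+\sum_{i=0}^{N-1}T^{N-1-i}(g_i^2),\qquad 0\le f_N\le\delta^2\le\delta/2.
\]
By Lemma~\ref{lem:l4}, there are real $Q_i$ of degree $O((N/t)^{3/2}\log(1/\delta))$ with $\|g_i-Q_i\|_4\le\delta/(6N)$. Since $0\le g_i\le1$,
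\[
\|g_i^2-Q_i^2\|_2\le\|g_i-Q_i\|_4\,\|g_i+Q_i\|_4\le\frac{\delta}{2N}.
\]
Take $R=\sum_{i<N}T^{N-1-i}(Q_i^2)$. The operator $T$ preserves nonnegativity, and increases neither the degree nor the $L^2$ norm. So $R$ has the required properties.
\end{proof}

\subsection{Proof of the Transfer Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Take $d$ from Lemma~\ref{lem:nonneg}, enlarged if necessary so that $(1-t)^d\le\delta$. Let $D=d+\ell$ and $k=2D+\ell$.

Property 1 holds because $Ay_e=(1-t)y_e+tp_e$, and because $Af$ has degree at most $k$ and the same mean under $Y$ as $f$. For property 2, the function $y_e\cdot Af$ has degree at most $k$ and $A$ is self-adjoint. Hence
\[
\E[X_e\,Af(X)]=\E[Y_e\,Af(Y)]=\E[((1-t)Y_e+tp_e)f(Y)]\ge(1-t)\E[Y_ef(Y)].
\]

For property 3, let $K=B\cup S$. Write $f=\sum_\sigma\bone[y_K=\sigma]\,f_\sigma$. Here $\sigma$ ranges over the possible assignments to $K$ that equal $1$ on $S$, and $f_\sigma$ is a $[0,1]$-valued function of the coordinates outside $K$. With $\pi_{\sigma,e}=\Pr[Y_e=\sigma_e]$, define for $U\subseteq K$
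\[
c_{\sigma,U}(y)=\prod_{e\in U}(1-t)\bigl(\bone[y_e=\sigma_e]-\pi_{\sigma,e}\bigr)\prod_{e\in K\setminus U}\pi_{\sigma,e}.
\]
This is a multiple of $\prod_{e\in U}(y_e-p_e)$, and $\sum_Uc_{\sigma,U}=T_{1-t}\bone[y_K=\sigma]\ge0$. Therefore
\[
Af=\sum_{\sigma,U}c_{\sigma,U}\cdot(T_{1-t}f_\sigma)^{\le D-|U|}.
\]
Let $R_\sigma\ge0$ be given by Lemma~\ref{lem:nonneg} for $f_\sigma$, on the coordinates outside $K$. The function
\[
P_{\sigma,U}=(T_{1-t}f_\sigma)^{\le D-|U|}-R_\sigma
\]
has degree at most $D$, and $\|P_{\sigma,U}\|_2\le(1-t)^d+\delta\le2\delta$. Since $\sum_{\sigma,U}c_{\sigma,U}R_\sigma\ge0$, we have the pointwise bound
\[
(Af)_-\le\sum_{\sigma,U}|c_{\sigma,U}|\,|P_{\sigma,U}|.
\]
Conditioned on $X_K$, the other coordinates of $X$ are $2D$-wise independent with their original marginals. Thus $\E[P_{\sigma,U}(X)^2\mid X_K]\le4\delta^2$, and
\[
\E[\chi_B(X)(Af(X))_-]\le2\delta\cdot\E\Bigl[\chi_B(X)\sum_{\sigma,U}|c_{\sigma,U}(X)|\Bigr].
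\]
The last expectation is a product of one factor for each $e\in K$. For $e\in S\setminus B$, only $\sigma_e=1$ occurs, and the factor is at most $p_e+\E|X_e-p_e|\le3p_e$. For $e\in B$, the factor is at most $\E[X_e(1+2|X_e-p_e|)]\le3p_e$. This proves property 3.
\end{proof}

\section{Preliminaries}

Let $\nu(F)$ be the maximum cardinality of a matching in $F$, and let $\opt=\E[\mu_w(Y)]$. For an edge set $F$ we write $w(F)=\sum_{e\in F}w_e$. For $x\in\mathbb R^E$ we write $x_v=\sum_{e\ni v}x_e$, $|x|=\sum_ex_e$, and $w(x)=\sum_ew_ex_e$. A \emph{fractional matching} is a vector $x\ge0$ with $x_v\le1$ for all $v$.

The \emph{expected degree} of $H\subseteq E$ is $\max_v\sum_{e\in H,\,e\ni v}p_e$. If it is at most $\Delta$, then $H$ has maximum degree at most $\Delta/p$.

\begin{fact}[Edmonds \cite{Edmonds}]\label{fact:edmonds}
A fractional matching is a convex combination of matchings if and only if its total value inside each odd vertex set $S$ is at most $(|S|-1)/2$. Dually, $\mu_w(F)$ is the minimum of $\sum_vz_v+\sum_{S\text{ odd}}\frac{|S|-1}{2}z_S$ over all $z\ge0$ satisfying $z_u+z_v+\sum_{S\ni u,v}z_S\ge w_{uv}$ for every $uv\in F$. In bipartite graphs the odd sets can be omitted.
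\end{fact}

The following two claims are standard.

\begin{claim}\label{clm:small}
If $x$ is a fractional matching with all entries at most $\eta$, then its support contains a matching of weight at least $w(x)/(1+\eta)$.
\end{claim}

\begin{proof}
The value of $x$ inside a set of $s$ vertices is at most $\min\{s/2,\eta s(s-1)/2\}\le(1+\eta)(s-1)/2$. Apply Fact~\ref{fact:edmonds} to $x/(1+\eta)$.
\end{proof}

\begin{claim}\label{clm:mass}
If $H$ has expected degree at most $\Delta$, then $\sum_{e\in H}p_ew_e\le(1+2\Delta)\E[\mu_w(H\cap Y)]$.
\end{claim}

\begin{proof}
Order $H\cap Y$ uniformly at random, and keep each edge that precedes all its adjacent edges. The kept edges form a matching. Given that $e$ is realized, it has at most $2\Delta$ realized adjacent edges in expectation. By Jensen's inequality, it is kept with probability at least $1/(1+2\Delta)$.
\end{proof}

\section{Stochastic Matching via the Transfer Lemma}

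\subsection{Main Theorems}

For $\epsilon\in(0,1/2]$ and a sufficiently large absolute constant $c_0$, let
\[
k(\epsilon)=\begin{cases}
\lceil c_0\,\epsilon^{-3/2}\log^{5/2}(1/\epsilon)\rceil&\text{if $G$ is bipartite},\\
\lceil c_0\,\epsilon^{-4}\log^{5/2}(1/\epsilon)\rceil&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $G$ have weights $w_e\ge0$ and probabilities $p_e\ge p$. There is a subgraph $H$ of maximum degree $O(\epsilon^{-13}/p)$ such that every $k(\epsilon)$-wise independent realization $X$ satisfies
\[
\E[\mu_w(H\cap X)]\ge(1-\epsilon)\E[\mu_w(X)].
\]
If $G$ is unweighted, then maximum degree $O(\epsilon^{-4}/p)$ suffices.
\end{theorem}

\begin{theorem}\label{thm:fool}
Let $G$ have weights $w_e\ge0$ and probabilities $p_e\in(0,1]$. Every $k(\epsilon)$-wise independent realization $X$ satisfies $\bigl|\E[\mu_w(X)]-\opt\bigr|\le\epsilon\,\opt$.
\end{theorem}

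\begin{corollary}\label{cor:blackbox}
Let $H$ be a subgraph, possibly random but independent of the realization, with $\E[\mu_w(H\cap Y)]\ge\alpha\,\opt$ for some $\alpha\in[0,1]$. Then $\E[\mu_w(H\cap X)]\ge(\alpha-2\epsilon)\E[\mu_w(X)]$ for every $k(\epsilon)$-wise independent realization $X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:fool} to $G$ and to each outcome of $H$, and use $\alpha\frac{1-\epsilon}{1+\epsilon}\ge\alpha-2\epsilon$.
\end{proof}

Theorem~\ref{thm:main} is an existence statement, and we have not optimized its degree bounds. Corollary~\ref{cor:blackbox} supplies efficient constructions. Consider the algorithm of \cite{BFHR}, which returns the union of maximum matchings of $R$ independent copies of $Y$. For $Y$, it has ratio $1-\epsilon$ with $R=O_\epsilon(1/p)$ in weighted graphs \cite{DGY}, and with $R=O(\epsilon^{-4}\log(1/\epsilon)/p)$ in unweighted graphs with $p_e=p$ \cite{B}. By the corollary, the same outputs have ratio at least $1-3\epsilon$ for every $k(\epsilon)$-wise independent realization.

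\subsection{Analysis}\label{sec:analysis}

We derive both theorems from two lemmas, proved in Sections~\ref{sec:sparse} and~\ref{sec:prices}. The first treats graphs of bounded expected degree.

\begin{lemma}\label{lem:sparse}
Let $G$ have expected degree at most $\Delta$, where $\Delta\ge1$, and let $t\in(0,1/4]$. For some $k=O(t^{-4}\log^{5/2}(\Delta/t))$, all weights $w\ge0$ and all $k$-wise independent realizations $X$ satisfy
\[
\bigl|\E[\mu_w(X)]-\E[\mu_w(Y)]\bigr|\le4t\E[\mu_w(Y)].
\]
If $G$ is bipartite, then $k=O(t^{-3/2}\log^{5/2}(\Delta/t))$ suffices.
\end{lemma}

For vertex prices $a\in\mathbb R_{\ge0}^V$, define the \emph{reduced weights} $(w-a)_{uv}=(w_{uv}-a_u-a_v)_+$. Every edge set $F$ satisfies
\begin{equation}\label{eq:weak}
\mu_w(F)\le\sum_va_v+\mu_{w-a}(F).
\end{equation}
The second lemma makes this bound almost tight with few edges of positive reduced weight.

\begin{lemma}\label{lem:prices}
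Let all weights lie in $[0,1]$, and let $\eta\in(0,1/2]$. There are prices $a$ and a subgraph $H$ such that both $H$ and $C=\{uv\in E:w_{uv}>a_u+a_v\}$ have expected degree at most $2\eta^{-4}$, and
\[
\sum_va_v+\E[\mu_{w-a}(Y)]\le\E[\mu_w(H\cap Y)]+O(\eta)\E[\nu(Y)].
\]
\end{lemma}

To apply Lemma~\ref{lem:prices} to arbitrary weights, we group the weights into geometric ranges, as is common in weight reductions for matching (e.g.\ \cite{GP}). Fix $\eta\in(0,1/2]$. For $i\in\mathbb Z$, define
\begin{gather*}
\theta_i=\eta^{-i},\qquad W_i=\{e:\theta_i<w_e\le\theta_{i+2}\},\\
w^i_e=(w_e-\theta_i)\bone[e\in W_i],\qquad \hat w^i_e=(w_e-\theta_{i+1})_+\bone[e\in W_i].
\end{gather*}
Only finitely many $W_i$ are nonempty.

\begin{claim}\label{clm:windows}
Every $F\subseteq E$ satisfies
\begin{gather}
\sum_i\theta_i\,\nu(F\cap W_i)\le4\mu_w(F),\qquad \sum_i\mu_w(F\cap W_i)\le8\mu_w(F),\label{eq:sums}\\
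\Bigl|\mu_w(F)-\sum_i\bigl(\mu_{w^i}(F)-\mu_{\hat w^i}(F)\bigr)\Bigr|\le16\eta\,\mu_w(F).\label{eq:telescope}
\end{gather}
\end{claim}

\begin{proof}
Let $n(\theta)=\nu(\{e\in F:w_e>\theta\})$. The greedy matching in order of decreasing weight has at least $n(\theta)/2$ edges heavier than $\theta$. Hence $\int_0^\infty n(\theta)\,d\theta\le2\mu_w(F)$. Since $n$ is nonincreasing and $\theta_i\le2(\theta_i-\theta_{i-1})$, we get $\sum_i\theta_in(\theta_i)\le4\mu_w(F)$. Now \eqref{eq:sums} follows from
\[
\nu(F\cap W_i)\le n(\theta_i),\qquad \mu_w(F\cap W_i)\le\theta_in(\theta_i)+\int_{\theta_i}^{\theta_{i+2}}n(\theta)\,d\theta.
\]

For \eqref{eq:telescope}, let $\psi_F(\theta)=\max_M(w(M)-\theta|M|)$, where $M$ ranges over the matchings in $F$. For all but finitely many $\theta$, all maximizers have the same size $-\psi_F'(\theta)$, and the same holds in every subgraph of $F$.

For such $\theta$, deleting a vertex $v$ changes this size by at most one. Indeed, consider the symmetric difference of maximizers before and after the deletion. A component that avoids $v$ can be switched in both matchings. Switching it therefore preserves optimality, and so it preserves size. The component containing $v$, if any, changes the size by at most one.

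Let $F_i=\{e\in F:w_e\le\theta_{i+2}\}$. The graphs $F$ and $F_i$ become equal after deleting the at most $2n(\theta_{i+2})$ vertices of a maximal matching in $F\setminus F_i$. So $|\psi_F'-\psi_{F_i}'|\le4n(\theta_{i+2})$ almost everywhere. Note that $\psi_{F_i}(\theta_i)=\mu_{w^i}(F)$ and $\psi_{F_i}(\theta_{i+1})=\mu_{\hat w^i}(F)$. Integrating over $[\theta_i,\theta_{i+1}]$ gives
\[
\bigl|(\psi_F(\theta_i)-\psi_F(\theta_{i+1}))-(\mu_{w^i}(F)-\mu_{\hat w^i}(F))\bigr|\le4\eta\,\theta_{i+2}\,n(\theta_{i+2}).
\]
Sum over $i$, using $\psi_F(0)=\mu_w(F)$ and $\psi_F(\theta)=0$ for large $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fool}]
Let $\eta$ be a small constant multiple of $\epsilon$. Fix $i$ and $\omega\in\{w^i,\hat w^i\}$. Apply Lemma~\ref{lem:prices} to the graph $W_i$, with weights $\omega/\theta_{i+2}$ and parameter $\eta^3$. After scaling back, we have prices $a$ and subgraphs $C,H\subseteq W_i$ of expected degree at most $2\eta^{-12}$ such that
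\begin{equation}\label{eq:window}
\E[\mu_\omega(Y)]\le\sum_va_v+\E[\mu_{\omega-a}(C\cap Y)]\le\E[\mu_\omega(H\cap Y)]+\gamma_i,
\end{equation}
where $\gamma_i=O(\eta^3)\theta_{i+2}\E[\nu(Y\cap W_i)]=O(\eta)\theta_i\E[\nu(Y\cap W_i)]$. The first inequality is \eqref{eq:weak}.

By the choice of $k(\epsilon)$, Lemma~\ref{lem:sparse} applies to $C$ and $H$ with $t=\eta$. Together with \eqref{eq:weak} and \eqref{eq:window}, it gives
\begin{align*}
\E[\mu_\omega(X)]&\le\sum_va_v+\E[\mu_{\omega-a}(C\cap X)]\le(1+4\eta)\bigl(\E[\mu_\omega(Y)]+\gamma_i\bigr),\\
\E[\mu_\omega(X)]&\ge\E[\mu_\omega(H\cap X)]\ge(1-4\eta)\bigl(\E[\mu_\omega(Y)]-\gamma_i\bigr).
\end{align*}
Thus $|\E[\mu_\omega(X)]-\E[\mu_\omega(Y)]|\le4\eta\E[\mu_w(Y\cap W_i)]+2\gamma_i$. By \eqref{eq:sums}, these errors sum to $O(\eta)\opt$ over all $i$ and $\omega$. Applying \eqref{eq:telescope} to $X$ and to $Y$ yields
\[
\bigl|\E[\mu_w(X)]-\opt\bigr|\le O(\eta)\opt+16\eta\E[\mu_w(X)].
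\]
Rearranging proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta$ be a small constant multiple of $\epsilon$. By Corollary~\ref{cor:blackbox}, after increasing $c_0$, it suffices to find $H$ with $\E[\mu_w(H\cap Y)]\ge(1-O(\eta))\opt$. In the unweighted case, Lemma~\ref{lem:prices} and \eqref{eq:weak} give such an $H$ of expected degree at most $2\eta^{-4}$.

In the weighted case, let $H_i$ be the subgraph in \eqref{eq:window} for $\omega=w^i$, and let $H'=\bigcup_iH_i$. By Claim~\ref{clm:windows}, monotonicity of $\mu$, and \eqref{eq:window},
\[
\E[\mu_w(H'\cap Y)]\ge\sum_i\bigl(\E[\mu_{w^i}(H_i\cap Y)]-\E[\mu_{\hat w^i}(Y)]\bigr)-16\eta\,\opt\ge(1-O(\eta))\opt.
\]
Claim~\ref{clm:mass} for each $H_i$, together with \eqref{eq:sums}, gives $\sum_{e\in H'}p_ew_e=O(\eta^{-12})\opt$.

For each vertex $v$, let $b_v\ge0$ be the least number such that the edges of $H'$ at $v$ that are heavier than $b_v$ have total probability at most $\eta^{-13}$. If $b_v>0$, then those of weight at least $b_v$ have total probability more than $\eta^{-13}$. Hence $b_v\le\eta^{13}\sum_{e\in H',\,e\ni v}p_ew_e$.

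Let $H$ consist of the edges $uv\in H'$ with $w_{uv}>\max(b_u,b_v)$. Its expected degree is at most $\eta^{-13}$. Restricting any matching in $H'$ to $H$ loses weight at most $\sum_vb_v=O(\eta)\opt$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

\subsection{Dual Solutions with Small Witnesses}

To use property 3 of the Transfer Lemma, we need each dual variable to vanish unless a few specified edges are realized. Let $L=\lceil1/t\rceil$ in general graphs, and $L=2$ in bipartite graphs. We define a family of \emph{items}. Item $j$ has a \emph{witness} $B_j\subseteq E$, a set $E_j$ of \emph{covered} edges, and a \emph{capacity} $c_j$.
\begin{itemize}
\item For each vertex $v$ and edge $e\ni v$, there is an item with witness $\{e\}$ and capacity $1$. It covers all edges at $v$.
\item For each tree in $G$ whose vertex set $S$ has odd size in $[3,L]$, there is an item with this tree as its witness and with capacity $(|S|-1)/2$. It covers all edges inside $S$.
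\end{itemize}
A matching has at most $c_j\le L$ edges in $E_j$. Also, $|B_j|\le L-1$.

\begin{claim}\label{clm:dual}
For every $F\subseteq E$ there are numbers $z_j(F)$ with $0\le z_j(F)\le w(B_j)\chi_{B_j}(F)$ such that
\[
\sum_{j:\,e\in E_j}z_j(F)\ge w_e\quad\text{for all }e\in F,\qquad\text{and}\qquad\sum_jc_jz_j(F)\le(1+t)\mu_w(F).
\]
\end{claim}

\begin{proof}
Start with an optimal dual solution from Fact~\ref{fact:edmonds}, using no odd sets if $G$ is bipartite. We modify it in three steps, each of which preserves feasibility.

First, if $F[S]$ is disconnected, replace $z_S$ by the same value on each odd component with at least three vertices, and by $z_S/2$ on each vertex of an even component. This does not increase the cost. Second, if $|S|>L$, replace $z_S$ by $z_S/2$ on each vertex of $S$. This multiplies its cost by $|S|/(|S|-1)\le1+t$. Third, cap each variable at the largest weight of an edge of $F$ that it covers, or at zero if there is none.

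Assign each nonzero vertex variable to the item at that vertex whose witness is this heaviest edge. Assign each nonzero $z_S$ to a spanning tree of $F[S]$ that contains its heaviest edge. All other items receive zero.
\end{proof}

A tree containing a given edge can be grown from it one edge at a time. At each step, the possible next edges have total probability at most $L\Delta$. Therefore $\sum_{j:\,e\in B_j}p^{B_j}\le(2+L(L\Delta)^L)p_e\le(2L\Delta)^Lp_e$. By Claim~\ref{clm:mass},
\[
\sum_jw(B_j)p^{B_j}\le(2L\Delta)^L\cdot3\Delta\cdot\opt.
\]
Moreover, $\sum_{e\in E_j}p^{B_j\cup\{e\}}\le(L+L\Delta)p^{B_j}\le2L\Delta\,p^{B_j}$. Setting $\kappa=t/(9L\Delta^2(2L\Delta)^L)$, we obtain
\begin{equation}\label{eq:error}
\kappa\sum_jw(B_j)\Bigl(L\,p^{B_j}+\sum_{e\in E_j}p^{B_j\cup\{e\}}\Bigr)\le t\,\opt.
\end{equation}
Let $A$ and $k$ be given by Lemma~\ref{lem:transfer} with $\ell=L$ and $\delta=\kappa/(2\cdot3^L)$. Property 3 then holds with right-hand side $\kappa\,p^{B\cup S}$. Since $\log(1/\delta)=O(L\log(\Delta/t))$, the value of $k$ is as stated in Lemma~\ref{lem:sparse}.

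\subsection{Transferring the Dual and Primal Solutions}

\begin{claim}\label{clm:upper}
$(1-t)\E[\mu_w(X)]\le(1+2t)\opt$.
\end{claim}

\begin{proof}
View each $z_j$ as a function on $\Omega$. By feasibility, we can choose functions $s_{j,e}$, for $e\in E_j$, with $0\le s_{j,e}\le z_j$ and $\sum_{j:\,e\in E_j}s_{j,e}(y)=w_ey_e$. By property 1 and linearity, the following holds pointwise on $\Omega$:
\[
(1-t)w_ey_e\le\sum_{j:\,e\in E_j}As_{j,e}\le\sum_{j:\,e\in E_j}\Bigl((Az_j)_++\bigl(A(z_j-s_{j,e})\bigr)_-\Bigr).
\]
Evaluate this at $X$ and sum over the edges of a maximum-weight matching of $X$. This gives
\[
(1-t)\mu_w(X)\le\sum_jc_jAz_j(X)+\sum_j\Bigl(c_j(Az_j(X))_-+\sum_{e\in E_j}X_e\bigl(A(z_j-s_{j,e})(X)\bigr)_-\Bigr).
\]
By property 1, the first sum has expectation $\sum_jc_j\E[z_j(Y)]\le(1+t)\opt$. Both $z_j$ and $z_j-s_{j,e}$ lie between $0$ and $w(B_j)\chi_{B_j}$. So we can apply property 3 with $S=B_j$, and with $B=\emptyset$ or $B=\{e\}$. By \eqref{eq:error}, the second sum has expectation at most $t\,\opt$.
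\end{proof}

\begin{claim}\label{clm:lower}
$(1-2t)\opt\le(1+t)\E[\mu_w(X)]$.
\end{claim}

\begin{proof}
Fix a maximum-weight matching of each $y\in\Omega$, and let $m_e(y)\le y_e$ indicate that it contains $e$. Put $x_e=Am_e(X)$. By property 2,
\[
\E\Bigl[\sum_ew_eX_ex_e\Bigr]\ge(1-t)\opt.
\]
The slack $r_j=c_j-\sum_{e\in E_j}m_e$ takes values in $[0,L]$. Since $A1=1$,
\[
\sum_{e\in E_j}(x_e)_+\le c_j+(Ar_j(X))_-+\sum_{e\in E_j}(x_e)_-.
\]
We combine these inequalities using the dual solution $z(X)$ of Claim~\ref{clm:dual}:
\begin{align*}
\sum_ew_eX_ex_e&\le\sum_jz_j(X)\sum_{e\in E_j}(x_e)_+\\
&\le(1+t)\mu_w(X)+\sum_jw(B_j)\chi_{B_j}(X)\Bigl((Ar_j(X))_-+\sum_{e\in E_j}(Am_e(X))_-\Bigr).
\end{align*}
Apply property 3 with $B=B_j$, taking $S=\emptyset$ for $r_j/L$ and $S=\{e\}$ for $m_e$. By \eqref{eq:error}, the last sum over $j$ has expectation at most $t\,\opt$.
\end{proof}

For $t\le1/4$, the two claims give $(1-3t)\opt\le\E[\mu_w(X)]\le(1+4t)\opt$. This proves Lemma~\ref{lem:sparse}.

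\section{Proof of Lemma~\ref{lem:prices}}\label{sec:prices}

Let $\tau=\eta^4$ and $\bar\nu=\E[\nu(Y)]$. We choose the prices by convex minimization. The optimality conditions give a random matching $M$ in $C\cap Y$, and a fractional matching $f$ that fits into the capacity that $M$ leaves free on average. We then combine the two.

\subsection{Choosing the Prices}

As in \cite{B}, we perturb the vertices independently. Let the $\xi_v$ be uniform on $[0,\eta]$, independent of each other and of $Y$. For $a\in\mathbb R^V$, let $M\subseteq Y$ be a matching that maximizes
\[
\sum_{uv\in M}(w_{uv}-a_u-a_v-\xi_u-\xi_v),
\]
and let $\Psi(a)\ge0$ be the expected maximum. Almost surely, all maximizers cover the same vertices. Let $I_v$ indicate that $v$ is \emph{not} covered, and let $\rho_v=\E[I_v]$. The maximum is convex and Lipschitz in $a$, and at any given $a$ it is almost surely differentiable. So $\Psi$ is convex and differentiable, with $\partial\Psi/\partial a_v=\rho_v-1$.

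Fix $a\ge0$ minimizing the convex function
\[
\sum_va_v+\Psi(a)+\tau\sum_{uv\in E}p_{uv}(w_{uv}-a_u-a_v)_+.
\]
A minimizer exists because the function is continuous and at least $\sum_va_v$. The subgradient optimality condition gives numbers $f_e\in[0,\tau p_e]$ such that:
\begin{itemize}
\item $f_{uv}=\tau p_{uv}$ if $w_{uv}>a_u+a_v$, and $f_{uv}=0$ if $w_{uv}<a_u+a_v$;
\item $f_v\le\rho_v$ for every $v$, with equality if $a_v>0$.
\end{itemize}
In particular, $C$ has expected degree at most $1/\tau$. Also $M\subseteq C$ almost surely, since the $\xi_v$ are positive.

These conditions imply $w(f)\ge\sum_va_vf_v=\sum_va_v\rho_v$. Comparing $M$ with an optimal matching for $w-a$ gives $\sum_{uv\in M}(w_{uv}-a_u-a_v)\ge\mu_{w-a}(Y)-2\eta\,\nu(Y)$. Taking expectations and adding,
\begin{equation}\label{eq:value}
\E[w(M)]+w(f)\ge\sum_va_v+\E[\mu_{w-a}(Y)]-2\eta\bar\nu.
\end{equation}
Claim~\ref{clm:mass}, applied with unit weights and probabilities $f_e\le p_e$, gives $|f|\le3\bar\nu$. Hence the numbers $h_v=1-\rho_v+f_v$ satisfy
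\begin{equation}\label{eq:busy}
\sum_vh_v=2\E|M|+2|f|\le8\bar\nu.
\end{equation}

The next claim and its proof are those of Behnezhad \cite{B}, with edge weights added.

\begin{claim}\label{clm:cov}
$\sum_{u,v\in V}|\Cov(I_u,I_v)|\le24\bar\nu$.
\end{claim}

\begin{proof}
List the independent variables $Y_e$ and $\xi_v$ in any order. Let $M^{(i)}$ and $I^{(i)}$ be obtained by resampling the $i$th variable. At most one component of $M\triangle M^{(i)}$ contains the resampled edge or vertex. Any other component can be switched in both matchings, with opposite effects on the two objectives. Switching it thus preserves optimality, and hence the covered set, so it is a cycle.

It follows that $\|I-I^{(i)}\|_1\le2$, and that $I=I^{(i)}$ unless $M$ or $M^{(i)}$ uses the resampled edge or vertex. Here $\|\cdot\|_1$ is the $\ell_1$ norm on $\mathbb R^V$. So $\sum_i\Pr[I\ne I^{(i)}]\le2\E|M|+4\E|M|\le6\bar\nu$.

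The $i$th difference $D_i$ of the Doob martingale of $I$ is the expectation of $I-I^{(i)}$ given the first $i$ variables. Also, $\Cov(I_u,I_v)=\sum_i\E[D_{i,u}D_{i,v}]$. By Jensen's inequality,
\[
\sum_{u,v}|\Cov(I_u,I_v)|\le\sum_i\E\|D_i\|_1^2\le\sum_i\E\|I-I^{(i)}\|_1^2\le24\bar\nu.\qedhere
\]
\end{proof}

\subsection{Constructing the Subgraph}

Let $H_0$ contain each edge $e$ with probability $f_e/(\tau p_e)$, so that $C\subseteq H_0$. Let $Y'$ contain each edge $e$ with probability $\eta p_e$. All these choices are independent of each other and of $(Y,\xi)$. The indicators $Z_e=\bone[e\in H_0\cap Y']$ have mean $f_e/\eta^3$.

\begin{claim}\label{clm:round}
$\E[\mu_w(H_0\cap(Y\cup Y'))]\ge\E[w(M)]+w(f)-O(\eta)\bar\nu$.
\end{claim}

\begin{proof}
Call $v$ \emph{busy} if $h_v\ge1/2$. By \eqref{eq:busy}, at most $16\bar\nu$ vertices are busy. Let $V'=\{v:\rho_v\ge\eta\}$. Each vertex outside $V'$ is busy and has $f_v<\eta$. So $f$ has total value at most $16\eta\bar\nu$ on the edges not contained in $V'$.

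Following the rescaling in \cite{BDH,ABGR}, define for the edges $uv$ inside $V'$
\[
x_{uv}=\frac{\eta^3Z_{uv}I_uI_v}{\rho_u\rho_v}\le\eta,
\]
and let $x$ be zero elsewhere. On these edges, $\E[x_{uv}]=f_{uv}+\frac{f_{uv}}{\rho_u\rho_v}\Cov(I_u,I_v)$ and $\frac{f_{uv}}{\rho_u\rho_v}\le\eta^2$. Since the weights are at most $1$, Claim~\ref{clm:cov} gives $\E[w(x)]\ge w(f)-O(\eta)\bar\nu$.

We next bound the excess loads. For $u\in V'$, we have $x_u=I_uJ_u/\rho_u$, where
\[
J_u=\sum_{v\in V':\,uv\in E}\frac{\eta^3Z_{uv}I_v}{\rho_v},\qquad \E[J_u]\le f_u\le\rho_u.
\]
Apply the law of total variance, conditioning on $I$. Since $f_{uv'}/\rho_{v'}\le\eta^3$ for $v'\in V'$,
\[
\Var(J_u)\le\eta^3\sum_{v\in V':\,uv\in E}\frac{f_{uv}}{\rho_v}\Bigl(1+\sum_{v'}|\Cov(I_v,I_{v'})|\Bigr).
\]
From $f_v\le\rho_v$ we get $f_v/\rho_v=f_v+(1-\rho_v)f_v/\rho_v\le h_v\le1$. Summing over $u$, and using \eqref{eq:busy} and Claim~\ref{clm:cov}, yields $\sum_{u\in V'}\Var(J_u)\le32\eta^3\bar\nu$.

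If $u\in V'$ is busy, then by Cauchy--Schwarz,
\[
\E[(x_u-1)_+]\le\frac{\E[I_u\,|J_u-\E J_u|]}{\rho_u}\le\sqrt{\Var(J_u)/\eta}.
\]
These terms sum to at most $\sqrt{16\bar\nu\cdot32\eta^2\bar\nu}=O(\eta)\bar\nu$. If $u$ is not busy, then $\rho_u\ge\E[J_u]+1/2$, and
\[
(x_u-1)_+\le2\,(J_u-\E J_u-1/2)_+\le(J_u-\E J_u)^2.
\]
Altogether, $\sum_u\E[(x_u-1)_+]=O(\eta)\bar\nu$.

The vector $x'_{uv}=x_{uv}/\max(1,x_u,x_v)$ is a fractional matching with $w(x')\ge w(x)-\sum_u(x_u-1)_+$. Its entries are at most $\eta$. Its support lies in $H_0\cap Y'$ and avoids the vertices of $M$. By Claim~\ref{clm:small}, we can add to $M\subseteq H_0\cap Y$ a matching of weight at least $w(x')/(1+\eta)$. The claim follows because $w(f)\le3\bar\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
For each $v$, the sum $\sum_{e\in H_0,\,e\ni v}p_e$ has mean $f_v/\tau\le1/\tau$ and variance at most $f_v/\tau$. By Chebyshev's inequality, it exceeds $2/\tau$ with probability at most $\tau f_v$. Obtain $H$ from $H_0$ by deleting all edges at the vertices where it does. This lowers the expected maximum matching weight by at most $\sum_v\tau f_v\le6\tau\bar\nu$.

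By \eqref{eq:value} and Claim~\ref{clm:round}, some fixed outcome $H$ satisfies
\[
\E[\mu_w(H\cap(Y\cup Y'))]\ge\sum_va_v+\E[\mu_{w-a}(Y)]-O(\eta)\bar\nu.
\]
Finally, $Y\cup Y'$ contains each edge $e$ independently with some probability $p'_e\in[p_e,(1+\eta)p_e]$. Keeping each of its edges independently with probability $p_e/p_e'\ge1/(1+\eta)$ produces a copy of $Y$. Hence
\[
\E[\mu_w(H\cap(Y\cup Y'))]\le(1+\eta)\E[\mu_w(H\cap Y)]\le\E[\mu_w(H\cap Y)]+\eta\bar\nu.\qedhere
\]
\end{proof}

\section{A Lower Bound on the Independence}

Ruzsa--Szemer\'edi graphs are the known obstacle to sparsification in this problem \cite{AKL}. We hide the choice of an induced matching in parities that no $k$ edges can detect.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $k\ge1$ and infinitely many $n$, there are an unweighted $n$-vertex graph with all $p_e\in\{1/2,1\}$ and a $k$-wise independent realization $X$ such that every subgraph $H$ of maximum degree at most $n^{c/\log\log n}$ satisfies
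\[
\E[\nu(H\cap X)]\le\Bigl(1-\frac1{16k+24}\Bigr)\E[\nu(X)].
\]
\end{theorem}

\begin{proof}
Fischer et al.\ \cite{FLNRRS} construct, for infinitely many $N$, an $N$-vertex graph $G_0$ whose edges are partitioned into $r=N^{\Omega(1/\log\log N)}$ induced matchings $M_1,\dots,M_r$, each of size at least $N/8$.

Attach a gadget to each vertex $v$ of $G_0$. The gadget has $k+1$ new vertices that form a clique with $v$, and a private leaf attached to each of these $k+1$ vertices. Leaf edges have probability $1/2$, and all other edges have probability $1$. The resulting graph has $n=(2k+3)N$ vertices.

To sample $X$, choose $s\in[r]$ uniformly. Given $s$, sample the gadgets independently. In the gadget of $v$, the leaf edges are uniform subject to one condition: the number $Z_v$ of missing leaf edges is even exactly when $M_s$ covers $v$. Any $k$ out of $k+1$ uniform bits with a prescribed parity are independent and uniform. So $X$ is $k$-wise independent.

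Some maximum matching of the realized gadget uses all its realized leaf edges. Its size is therefore $k+1-Z_v+\lfloor(Z_v+1)/2\rfloor$. If $v$ is removed, the size becomes $k+1-Z_v+\lfloor Z_v/2\rfloor$. Thus matching $v$ inside $G_0$ costs its gadget nothing if $M_s$ covers $v$, and costs one edge otherwise.

Since $M_s$ is induced, adding a set $F\subseteq E(G_0)$ to the realized gadgets increases their matching number by exactly $|F\cap M_s|$. If $H$ has maximum degree at most $r/8$, then it contains at most $Nr/16$ edges of $G_0$, so $\E|H\cap M_s|\le N/16$. Even after all gadget edges are added to $H$,
\[
\E[\nu(X)]-\E[\nu(H\cap X)]\ge\frac N8-\frac N{16}=\frac N{16}.
\]
Finally, $\E[\nu(X)]\le n/2=(2k+3)N/2$, and $r/8\ge n^{c/\log\log n}$ for large $N$.
\end{proof}

It remains open whether $\widetilde O(1/\epsilon)$-wise independence suffices in Theorem~\ref{thm:main}. Our proof loses in two places. Summing over odd sets costs a factor $\epsilon^{-5/2}$, and the exponent $3/2$ in Lemma~\ref{lem:l4} costs a factor $\epsilon^{-1/2}$. The most direct way to remove the second loss is unavailable. A version of Lemma~\ref{lem:l4} with error $O(e^{-\Omega(sd)})\|g\|_4$ would be dual to heat smoothing in $L^{4/3}$, which is false \cite{Heat}.

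\end{document}
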